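\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\s}{\sigma}
\newcommand{\vr}{\vec r}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Optimal monotone inversion from polynomial\\ pseudosupersymmetry in two-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a chain of $N$ intertwining operators we obtain a rational time-dependent
detuning for which the two-level problem is solved in closed form at every
field amplitude. We prove, for every $N$, that at a critical amplitude the
Rabi oscillations are absent and the population of the excited level grows
strictly from $0$ to $\cos^2\frac{\pi}{4N+2}$. The known values $3/4$ and
$0.905$ are the cases $N=1$ and $N=2$. No chain of $N$ first-order
transformations with real potentials, applied to a constant detuning, gives
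monotone growth to a higher level, and the optimal potential is unique up to
sign. As $N$ grows the inversion becomes complete and its rate approaches the
quantum speed limit.
\end{abstract}

\section{Introduction}

Supersymmetric quantum mechanics \cite{Witten} produces new exactly solvable
Hamiltonians from old ones by means of intertwining operators. The method
applies to the one-dimensional Dirac equation \cite{NPS} and, under the name
of pseudosupersymmetry, to non-Hermitian Hamiltonians \cite{Mostafa}. A
two-level atom driven with constant Rabi frequency $2\xi$ and variable
detuning is a problem of this type. Time serves as the coordinate and $\xi$
as the spectral parameter, so one transformation solves the problem for all
field amplitudes at once \cite{Bagrov,SS}.

Samsonov and Shamshutdinova \cite{SS} associated a quadratic
pseudosuperalgebra with this system. They found a detuning for which the
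population of the excited level, instead of oscillating, rises monotonically
to $3/4$. Shamshutdinova, Samsonov and Gitman \cite{SSG} introduced chains of
transformations and the corresponding polynomial algebra. They worked out a
chain of two steps, for which the oscillations vanish at two amplitudes. The
better of these gives the limit $(5+\sqrt5)/8\approx0.905$. The same detunings
were applied to qubits in \cite{Kiyko,SS2}, where the largest time-averaged
population for two steps was found to be about $0.91$. To our knowledge no
higher monotone level has been obtained by this method, and no upper bound is
known for it.

Other methods answer a different question. Reverse engineering \cite{Barnes}
finds a control that produces a prescribed admissible evolution, which may be
monotone. The control is then tied to one value of $\xi$, and the method gives
no solution at other values. Supersymmetry has also been used recently to
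construct complex couplings for non-Hermitian qubits \cite{BN}. Here the
physical Hamiltonian remains Hermitian and is solvable for all $\xi$.

We determine exactly how far monotone inversion can be taken by a chain of any
given length $N$. For the rational potential $F_N$ given by formula
(\ref{FN}) below, which tends to a constant $f_0>0$, we prove the following.
\begin{itemize}
\item[(A)] At $\xi=f_0\tan\frac{\pi}{2N+1}$ the population grows strictly from
zero to $\cos^2\frac{\pi}{4N+2}$ (Section 5).
\item[(B)] In this regime it equals $\sin^2\min(\xi t,\pi/2)+O(N^{-1/3})$
uniformly in $t\ge0$. The leading term is the largest population that any
detuning can produce by the time $t$ (Section 6).
\item[(C)] No chain of at most $N$ first-order transformations with real
potentials, starting from a constant one, gives monotone growth from zero to a
higher level. Only $\pm F_N$ reach the level in (A) (Section 7).
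\end{itemize}
The proofs of (A) and (B) rest on a representation of the population as an
average over the subsets of $\{1,\dots,N\}$ with explicit positive weights.
Monotonicity then follows from a correlation inequality.

Several ingredients are known. The content of Section 3 comes from
\cite{Bagrov,SS,SSG}. The potentials $F_N$ are familiar in soliton theory as
the peak profiles of the fundamental rogue waves \cite{AAS,BM}. Deriving an
extra equation in the spectral parameter from Liouville's theorem is a
standard isomonodromy device, used for rogue waves of infinite order in
\cite{BLM}. The linear system (\ref{lin}) is that of reflectionless potentials
\cite{KM}, and weights of the form (\ref{W}) occur in the theory of random
strict partitions \cite{Petrov}. The new results are the representation
(\ref{gav}) of the population and statements (A)--(C) for arbitrary $N$.

\section{Preliminary}

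In the rotating wave approximation the amplitudes $A=(A_1,A_2)^T$ of the
ground and excited states obey
\begin{equation}\label{Sch}
i\dot A=H_fA,\qquad H_f=f(t)\s_z+\xi\s_x .
\end{equation}
Here $\xi>0$ is proportional to the field amplitude, and the real
``potential'' $f$ is related to the detuning $\delta$ by
$f=\frac12\frac{d}{dt}(t\delta)$. The unit Bloch vector
$\vr=(x,y,z)=A^+\vec\s A$ satisfies
\begin{equation}\label{Bloch}
\dot x=-2fy,\qquad \dot y=2fx-2\xi z,\qquad \dot z=2\xi y ,
\end{equation}
and the population of the excited level is $P=|A_2|^2=(1-z)/2$. The reflection
\begin{equation}\label{refl}
(x,y,z,f)\to(-x,y,z,-f)
\end{equation}
preserves (\ref{Bloch}), so $f$ and $-f$ excite the atom equally.

By (\ref{Bloch}), $|\dot z|\le2\xi\sqrt{1-z^2}$. Thus the polar angle of $\vr$
changes at a rate not exceeding $2\xi$. If $P(0)=0$, then for every $f$
\begin{equation}\label{QSL}
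\arcsin\sqrt{P(t)}\le\min(\xi t,\pi/2).
\end{equation}
This is the quantum speed limit for our problem.

\section{SUSY algebra for chains of transformations}

Equation (\ref{Sch}) is the Dirac equation $hA=\xi A$ with
$h=i\s_x\partial_t+if\s_y$. On its solutions the first-order intertwiner of
\cite{SS} acts, up to sign, as a matrix linear in $\xi$. For the $j$th step of
a chain this matrix is
\begin{equation}\label{Lj}
L_j=R_je^{i\phi_j\s_z}+i\xi\s_x ,
\end{equation}
where the real constant $R_j$ may be taken non-negative and
\begin{equation}\label{chain}
\dot\phi_j=2f_{j-1}-2R_j\sin\phi_j,\qquad f_j=2R_j\sin\phi_j-f_{j-1}.
\end{equation}
Indeed, comparing powers of $\xi$ shows that (\ref{chain}) implies
$i\dot L_j=H_{f_j}L_j-L_jH_{f_{j-1}}$. By a \emph{chain of $N$ steps} we mean
(\ref{Lj}), (\ref{chain}) for $j=1,\dots,N$ with a constant $f_0$ and
arbitrary real $R_j$ and $\phi_j(0)$. All $f_j$ and $e^{i\phi_j}$ are then
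real-analytic and bounded together with each of their derivatives.

Let $f=f_N$ be the final potential. The product $L=L_N\cdots L_1$ satisfies
\begin{equation}\label{inter}
i\dot L=H_fL-LH_{f_0},\qquad \det L=\prod_j(\xi^2+R_j^2),
\end{equation}
\begin{equation}\label{sym}
L(-\xi)=\s_zL(\xi)\s_z,\qquad L(-\xi^*)=\s_xL(\xi)^*\s_x ,
\end{equation}
where the asterisk is entrywise complex conjugation. As a polynomial in $\xi$,
$L$ has quaternion coefficients, that is, real combinations of $1$, $i\s_x$,
$i\s_y$, $i\s_z$. For real $\xi\ne0$ it is therefore a multiple of a unitary
matrix.

The corresponding differential operator and its pseudoadjoint define nilpotent
supercharges $Q_1$, $Q_2$. They commute with
$\mathcal H=\mathrm{diag}(h_0,h_N)$ and obey
$Q_1Q_2+Q_2Q_1=\prod_j(\mathcal H^2+R_j^2)$ \cite{SSG}. A chain of $N$ steps
thus carries a pseudosupersymmetry of degree $2N$, and $N=1$ is the quadratic
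case of \cite{SS}.

\section{Rational potentials of arbitrary order}

Let $f_0>0$, and choose
\begin{equation}\label{choice}
R_j=f_0,\qquad \phi_j(0)=(-1)^j\pi/2,\qquad j=1,\dots,N .
\end{equation}
Denote the final potential by $F_N$. In this section and the next two we use
units in which $f_0=1$, and we put
\[
\nu=2N+1,\qquad \xi=\tan\theta .
\]
Introduce the matrices
\[
M=\cos^N\!\theta\;L,\qquad G=Me^{-i\theta\s_y/2},\qquad
\Psi=Ge^{-it\s_z/\cos\theta}.
\]
They belong to $SU(2)$, and $M$ is the ordered product of the factors
$\cos\theta\,e^{i\phi_j\s_z}+i\sin\theta\,\s_x$. By (\ref{inter}), $\Psi$ is a
fundamental matrix of (\ref{Sch}) with $f=F_N$. We study its second column,
whose Bloch vector is given by
\begin{equation}\label{rdef}
\vr\cdot\vec\s=-G\s_zG^{-1}=-M(\cos\theta\,\s_z+\sin\theta\,\s_x)M^{-1}.
\end{equation}

At $t=0$ the $j$th factor of $M$ equals
$i(-1)^je^{-i(-1)^j\theta\s_y}\s_z$. Induction on $N$ gives, with a constant
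scalar factor,
\begin{equation}\label{init}
G(0,\theta)=\mathrm{const}\cdot e^{-i(-1)^N\nu\theta\s_y/2}\s_z^N,\qquad
\vr(0,\theta)=-\bigl((-1)^N\sin\nu\theta,\,0,\,\cos\nu\theta\bigr).
\end{equation}
Hence at $\theta=\pi/\nu$ this solution starts from the ground state.

Put $g=-z$, so that its population is $P=(1+g)/2$. By (\ref{rdef}) and
(\ref{sym}), $g$ is a homogeneous polynomial of degree $\nu$ in $\cos\theta$
and $\sin\theta$ which is even in $\theta$. So
\begin{equation}\label{gpoly}
g(t,\theta)=\sum_{k=0}^N\gamma_k(t)\cos^{2k+1}\theta,\qquad
\sum_k\gamma_k=1,\qquad \gamma_0=F_N .
\end{equation}
The second relation holds because $\vr=(0,0,-1)$ at $\theta=0$. The third is
the second equation of (\ref{Bloch}) at $\theta=\pi/2$, where
$\vr=(-1,0,0)$.

The special choice (\ref{choice}) leads to a second linear equation for $\vr$.
The operator
\[
\cD=\partial_\theta-t\tan\theta\,\partial_t=(1+\xi^2)\partial_\xi-\xi t\,\partial_t
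\]
annihilates $t/\cos\theta$. Therefore
\[
C\equiv i(\cD\Psi)\Psi^{-1}=i(\cD G)G^{-1}=i(\cD M)M^{-1}+\tfrac12M\s_yM^{-1}.
\]
Applied to a factor of $M$, the operator $\cD$ gives again a linear form in
$\cos\theta$ and $\sin\theta$. So $C$ is a polynomial in $\xi$ of degree at
most $2N$ divided by $(1+\xi^2)^N$. On the other hand
$\Psi=U(t,\xi)G(0,\theta)$, where the evolution matrix $U$ is entire in $\xi$
and $\det U=1$. By (\ref{init}),
\[
C=i(\cD U)U^{-1}+\tfrac12(-1)^N\nu\,U\s_yU^{-1},
\]
so $C$ has no poles. By Liouville's theorem it does not depend on $\xi$. At
$\theta=0$ the matrix $M$ is diagonal and $\cD M$ is off-diagonal. Hence
$C=\frac12(c_1\s_x+c_2\s_y)$ with real $c_{1,2}(t)$, and
\begin{equation}\label{Lax}
\cD\vr=\bigl(c_1(t),c_2(t),0\bigr)\times\vr,\qquad
\text{in particular}\quad \cD y=c_1g .
\end{equation}

The variables can now be separated by the transform
\begin{equation}\label{Mellin}
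\hat g(t,p)=\int_0^{\pi/2}g(t,\theta)\cos^{2p-1}\theta\,d\theta .
\end{equation}
Let $p>1/2$ and $Y=\int_0^{\pi/2}y\tan\theta\cos^{2p-1}\theta\,d\theta$.
Equation (\ref{Bloch}) gives $t\partial_t\hat g=-2tY$. Since $y=0$ at
$\theta=0$, integrating (\ref{Lax}) by parts gives
$(2p-1)Y-t\partial_tY=c_1\hat g$. Eliminating $Y$ we get
\begin{equation}\label{ode}
(t\partial_t)^2\hat g-2p\,t\partial_t\hat g=2tc_1\hat g .
\end{equation}
Put $B(p)=\int_0^{\pi/2}\cos^{2p}\theta\,d\theta$, so that
$B(p+1)=B(p)(p+\frac12)/(p+1)$. From (\ref{gpoly}),
\begin{equation}\label{Pi}
\frac{\hat g}{B(p)}=\sum_{k=0}^N\gamma_k\prod_{i=1}^k\frac{p+i-\frac12}{p+i}
=\frac{\Pi(t,p)}{\prod_{k=1}^N(p+k)} ,
\end{equation}
where $\Pi$ is a monic polynomial in $p$ of degree $N$. Being a polynomial, it
satisfies (\ref{ode}) for all $p$.

To identify $\Pi$ we need $\hat g(t,j)$ at small $t$ for $j=1,\dots,N$. By
(\ref{Bloch}) and (\ref{init}), the coefficient of $t^m$ in $g$ is
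$\alpha_m(\xi)\cos\nu\theta+\beta_m(\xi)\sin\nu\theta$. Here $\alpha_m$ is an
even and $\beta_m$ an odd polynomial of degree at most $m$. The terms of degree
exactly $m$ are those of the problem with $f=0$, so
$\alpha_{2j}=(-4)^j\xi^{2j}/(2j)!+\dots$. For $l\le2j-1$ the function
$\tan^l\theta\cos^{2j-1}\theta$ contains only odd harmonics of order below
$\nu$. These are orthogonal to $\cos\nu\theta$ and $\sin\nu\theta$ on
$(-\pi/2,\pi/2)$. Up to the order $t^{2j}$, therefore, only the leading term of
$\alpha_{2j}$ contributes to $\hat g(t,j)$. The function
$\tan^{2j}\theta\cos^{2j-1}\theta$ differs from $1/\cos\theta$ by harmonics of
the same kind, and
$\int_0^{\pi/2}(\cos\nu\theta/\cos\theta)\,d\theta=(-1)^N\pi/2$. Thus
\[
\hat g(t,j)=(-1)^{N+j}\,\frac\pi2\,\frac{(2t)^{2j}}{(2j)!}+O(t^{2j+1}).
\]
Since $B(j)=\frac\pi2(2j)!/(4^jj!^2)$, this means that
\begin{equation}\label{small}
\Pi(0,p)=\prod_{k=1}^N(p-k),\qquad
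\Pi(t,j)=(-1)^{N+j}\frac{j!\,(N+j)!}{(2j)!^2}(4t)^{2j}+O(t^{2j+1}).
\end{equation}

By (\ref{ode}) both functions $t^{\mp j}\Pi(t,\pm j)$ solve
$(t\partial_t)^2\psi=(j^2+2tc_1)\psi$. Both are $t^j$ times a smooth function,
so their constant Wronskian with respect to $\ln t$ is zero. They are
proportional, and (\ref{small}) fixes the ratio:
\begin{equation}\label{prop}
\Pi(t,j)=(-1)^j\frac{j!^2}{(2j)!^2}(4t)^{2j}\,\Pi(t,-j),\qquad j=1,\dots,N .
\end{equation}
Write $\Pi(t,p)/\Pi(0,p)=1+\sum_ka_k/(p-k)$. Using
$\prod_{k\ne j}(j-k)=(-1)^{N-j}(j-1)!(N-j)!$ and
$\Pi(0,-j)=(-1)^N(N+j)!/j!$, we turn (\ref{prop}) into
\begin{equation}\label{lin}
a_j+\sum_{k=1}^N\frac{2jw_j}{j+k}\,a_k=2jw_j,\qquad
w_j=\frac{(N+j)!}{2\,(N-j)!}\,\frac{(4t)^{2j}}{(2j)!^2}.
\end{equation}
Expand the determinant of this system in principal minors of the matrix
$2jw_j/(j+k)$. By Cauchy's formula it equals
\begin{equation}\label{W}
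Z=\sum_{S\subset\{1,\dots,N\}}W_S,\qquad
W_S=\prod_{j\in S}w_j\prod_{\substack{i,j\in S\\ i<j}}\Bigl(\frac{j-i}{j+i}\Bigr)^2 ,
\end{equation}
with $W_\emptyset=1$. In particular $Z\ge1$.

By the formula for a rank-one perturbation of a determinant,
$Z\,[1+\sum_ka_k/(p-k)]$ is the same determinant with $1/(j+k)$ replaced by
\[
\frac1{j+k}+\frac1{p-k}=\frac{p+j}{(j+k)(p-k)} .
\]
This replacement multiplies $W_S$ by $\prod_{j\in S}(p+j)/(p-j)$. Let
$\langle\,\cdot\,\rangle$ denote the average over $S$ with the probabilities
$W_S/Z$. We have obtained
\begin{equation}\label{gav}
g(t,\theta)=\langle g_S(\theta)\rangle,\qquad
\hat g_S=B(p)\prod_{j\notin S}\frac{p-j}{p+j}
=\hat g_\emptyset\prod_{j\in S}\frac{p+j}{p-j}.
\end{equation}
Here and below $j\notin S$ runs over the complement of $S$ in $\{1,\dots,N\}$.
Each $g_S$ is an odd polynomial in $\cos\theta$ of degree at most $\nu$. It is
independent of time, and its coefficients are found from $\hat g_S$ by the
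triangular expansion (\ref{Pi}). In particular $g_\emptyset=\cos\nu\theta$ and
$g_{\{1,\dots,N\}}=\cos\theta$. Setting $p=-1/2$ in (\ref{Pi}) isolates
$\gamma_0$, and restoring the units we find
\begin{equation}\label{FN}
F_N(t)=f_0\,\Bigl\langle\,\prod_{j\notin S}\frac{1+2j}{1-2j}\Bigr\rangle ,
\end{equation}
where $t$ in $w_j$ is to be replaced by $f_0t$.

The weight $W_S$ is proportional to $t^{2n(S)}$, where $n(S)=\sum_{j\in S}j$.
So $F_N$ is an even rational function with no real poles. As $t\to\infty$ the
full set dominates, and hence $F_N\to f_0$ and $g\to\cos\theta$.

\section{Application: monotone growth of the population}

Since $W_S\propto t^{2n(S)}$, formula (\ref{gav}) gives
\begin{equation}\label{cov}
t\dot P=\langle n\,g_S\rangle-\langle n\rangle\langle g_S\rangle .
\end{equation}
We shall show that this covariance is positive for $0<\theta\le\pi/\nu$. The
tool is the inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG}. It states
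that if a positive weight on a finite distributive lattice satisfies
\begin{equation}\label{FKG}
W_{S\vee S'}W_{S\wedge S'}\ge W_SW_{S'},
\end{equation}
then any two non-decreasing functions on the lattice have non-negative
covariance.

List the elements of $S$ in decreasing order and add zeros to obtain a
sequence $\lambda_1\ge\dots\ge\lambda_N\ge0$. Order these sequences
componentwise. The componentwise maximum and minimum of two of them again have
distinct non-zero entries, so we get a distributive lattice. In this notation
\[
W_S=\prod_iw_{\lambda_i}\prod_{i<k}u(\lambda_i,\lambda_k)^2,\qquad
u(a,b)=\frac{a-b}{a+b},
\]
with the conventions $w_0=1$ and $u(0,0)=1$. The factors $w$ cancel in
(\ref{FKG}). Fix $i<k$, and let $(a,b)$ and $(a',b')$ be the corresponding
entries of $S$ and $S'$. If these two pairs are comparable, they contribute
equally to both sides. Otherwise we may assume $a>a'>b'>b\ge0$. Then
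$u(a,b')u(a',b)\ge u(a,b)u(a',b')$, because
\[
\partial_a\partial_b\ln u=(a-b)^{-2}+(a+b)^{-2}>0\qquad(a>b\ge0).
\]
This proves (\ref{FKG}) for every $t>0$.

It remains to show that $g_S$ increases on the lattice. For integer $m\ge0$
define
\[
(K_mv)(\theta)=\frac{2\sin\theta}{\cos^{2m}\theta}
\int_0^\theta v(\theta')\cos^{2m-1}\theta'\,d\theta' .
\]
Changing the order of integration shows that, for large $p$, the operator
$K_m$ multiplies the transform (\ref{Mellin}) by $1/(p-m)$. This transform is a
Laplace transform in the variable $-\ln\cos\theta$. It is therefore injective
on continuous functions that grow at most like a power of $1/\cos\theta$.

If $S<S'$, one can pass from $S$ to $S'$ by repeatedly raising by one the first
entry in which they differ. Such an elementary move replaces an element $m$ by
$m+1$, or inserts the element $1$, in which case we put $m=0$. We have
\[
\frac{p+m+1}{p-m-1}-\frac{p+m}{p-m}
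=\Bigl(1+\frac m{p-m}\Bigr)\Bigl(1+\frac m{p-m-1}\Bigr)\frac2{p-1}.
\]
For an elementary move $S\to S'$, formula (\ref{gav}) therefore gives
\begin{equation}\label{move}
g_{S'}-g_S=2(1+mK_m)(1+mK_{m+1})\prod_{j\in S,\ j\ne m}(1+2jK_j)\;\kappa ,
\end{equation}
where
\[
\kappa(\theta)=K_1\cos\nu\theta=\frac{\sin\theta}{\cos^2\theta}
\Bigl[\frac{\sin(2N+2)\theta}{2N+2}+\frac{\sin2N\theta}{2N}\Bigr].
\]
The bracket equals $2\int_0^\theta\cos\nu\theta'\cos\theta'\,d\theta'$. It
increases up to $\theta=\pi/(2\nu)$ and then decreases until $\theta=\pi/\nu$,
where it takes the positive value $\sin(\pi/\nu)/(2N(N+1))$. So $\kappa>0$ on
$(0,\pi/\nu]$.

The operators $K_m$ have positive kernels and use only the values of a function
on $[0,\theta]$. Hence (\ref{move}) implies $g_{S'}-g_S\ge2\kappa$ on
$(0,\pi/\nu]$. An elementary move raises $n$ by one, so both $n$ and
$g_S-2\kappa n$ are non-decreasing on the lattice. The correlation inequality
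and (\ref{cov}) now yield
\begin{equation}\label{mono}
t\dot P\ge2\kappa(\theta)\bigl(\langle n^2\rangle-\langle n\rangle^2\bigr)>0,
\qquad t>0,\quad 0<\theta\le\pi/\nu .
\end{equation}
Throughout this interval of amplitudes the population of the solution
(\ref{rdef}) grows from $\cos^2(\nu\theta/2)$ to $\cos^2(\theta/2)$. The end
point $\theta=\pi/\nu$ gives statement (A):

\medskip\noindent
\emph{Let $f=F_N$ and $\xi=f_0\tan\frac{\pi}{2N+1}$, and let the atom be in the
ground state at $t=0$. Then $\dot P>0$ for all $t>0$, and}
\begin{equation}\label{limit}
P(\infty)=\cos^2\frac{\pi}{4N+2}.
\end{equation}

Let us write out the first cases, with $\tau=2f_0t$. For $N=1$ we recover
$F_1=f_0(\tau^2-3)/(\tau^2+1)$ and $P=\frac34\tau^2/(1+\tau^2)$, as in
\cite{SS}. For $N=2$ we recover the potential of \cite{SSG,Kiyko}, and
\[
P=\frac{\tau^2\bigl[(5+\sqrt5)\tau^4+3(5-\sqrt5)\tau^2+18(5-2\sqrt5)\bigr]}
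{8(\tau^6+3\tau^4+27\tau^2+9)} .
\]
For $N=3$, with $C_k=\cos k\theta$,
\begin{align*}
2025Z={}&\tau^{12}+6\tau^{10}+135\tau^8+2340\tau^6+3375\tau^4+12150\tau^2+2025,\\
2025Z\,F_3/f_0={}&\tau^{12}-18\tau^{10}-225\tau^8-2700\tau^6+14175\tau^4+28350\tau^2-14175,\\
2025Z\,g={}&C_1\tau^{12}+6C_3\tau^{10}+45(-C_1+3C_3+C_5)\tau^8\\
&+45(-25C_1+45C_3+27C_5+5C_7)\tau^6+675(-C_3+5C_5+C_7)\tau^4\\
&+2025(C_1-3C_3+5C_5+3C_7)\tau^2+2025C_7 .
\end{align*}
At $\theta=\pi/7$ the population $(1+g)/2$ rises to
$\cos^2(\pi/14)\approx0.950$.

Consider finally an atom which starts from the ground state at an arbitrary
$\theta\in(0,\pi/2)$. By (\ref{init}) its Bloch vector is
$-\cos\nu\theta\,\vr+\sin\nu\theta\,\vr_\perp$, where $\vr_\perp$ is a unit
solution of (\ref{Bloch}) orthogonal to $\vr$. Its population is thus
$\frac12(1-g\cos\nu\theta)$ plus a term of modulus at most
$\frac12|\sin\nu\theta|\sqrt{1-g^2}$. At large times, where $F_N\to f_0$, this
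term is a Rabi oscillation of amplitude $\frac12|\sin\nu\theta|\sin\theta$.
Hence the oscillations are absent at exactly $N$ amplitudes,
\[
\xi=f_0\tan\frac{k\pi}{2N+1},\qquad k=1,\dots,N ,
\]
and the time-averaged population is $\frac12(1-\cos\theta\cos\nu\theta)$. For
$N=1,2$ these expressions agree with the critical amplitudes and the averages
found in \cite{SS,SSG,Kiyko}.

\section{Duration of the inversion}

The improvement of the limit (\ref{limit}) with $N$ might be expected to
require an ever slower process. We show that this is not so.

Let $s=(c_1^2+c_2^2)^{1/2}$, and let $\Theta=\arccos g$ be the angle between
$\vr$ and the south pole. Equation (\ref{Lax}) at $\theta=0$ gives
$g=1-s^2\theta^2/2+O(\theta^4)$. On the other hand
$g_S=\prod_{j\in S}(1+2jK_j)\cos\nu\theta
=1-\frac12\nu^2\theta^2+4n(S)\theta^2+O(\theta^4)$. Therefore
\begin{equation}\label{s}
s^2=\nu^2-8\langle n\rangle=\nu^2-4t\,\partial_t\ln Z .
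\end{equation}
Since $t\partial_t\langle n\rangle$ is twice the variance of $n$, the function
$s$ decreases from $\nu$ to $1$. The angle $\Theta$ changes in time at a rate at
most $2\tan\theta$, and letting $\theta\to0$ gives $|\dot s|\le2$. In
particular
\[
s\ge s_0\equiv\max(\nu-2t,1).
\]

Follow the curve $t/\cos\theta=\mathrm{const}$ from $\theta=0$ to the point
$(t,\theta)$. Along it the time is never less than $t$. By (\ref{Lax}) the
vector $\vr$ leaves the south pole and moves with a speed at most $s(t)$, so
\begin{equation}\label{Theta}
\Theta(t,\theta)\le\theta\,s(t).
\end{equation}

We now show that $s$ is close to $s_0$. By (\ref{W}), passing from $N-1$ to $N$
multiplies the weight of the full set by $(2t)^{2N}/(2N-1)!!^2$. Hence
$Z\sim(2t)^{N(N+1)}/\prod_{j=1}^N(2j-1)!!^2$ as $t\to\infty$. Integrating
(\ref{s}) we obtain
\[
\Delta_N\equiv\frac14\int_0^\infty(s^2-s_0^2)\frac{dt}t
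=\frac32N^2+N-N(N+1)\ln2N+2\sum_{j=1}^N\ln(2j-1)!! .
\]
Here $\Delta_1=\frac52-2\ln2<\frac98$. For $N\ge2$ we use Stirling's bound
$(2N-1)!!\le\sqrt2\,(2N/e)^N$ and $\ln(1-1/N)\le-1/N-1/(2N^2)$ to get
\[
\Delta_N-\Delta_{N-1}\le N-\tfrac12+\ln2+N(N-1)\ln(1-1/N)\le\ln2+\frac1{2N}<1 .
\]
Thus $\Delta_N\le9N/8$.

Put $\epsilon=s(N)-1$, so that $0\le\epsilon\le2N$. As $s$ decreases,
\[
\Delta_N\ge\frac1{4N}\int_{N-\epsilon/2}^N\bigl[(1+\epsilon)^2-s_0^2\bigr]dt
\ge\frac{\epsilon^3}{12N}.
\]
So $\epsilon^3\le27N^2/2$, and $\pi\epsilon/(2\nu)<2N^{-1/3}$. Moreover
$s\le s_0+\epsilon$ at all times. For $t\le N$ this follows from
$|\dot s|\le2$, and for $t\ge N$ from the monotonicity of $s$.

Take $\theta=\pi/\nu$ and recall that $\arcsin\sqrt P=(\pi-\Theta)/2$. In the
original units, (\ref{Theta}) and (\ref{QSL}) give
\begin{equation}\label{speed}
\frac{\pi}{2N+1}\min(f_0t,N)-\frac2{N^{1/3}}\le\arcsin\sqrt{P(t)}
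\le\min(\xi t,\pi/2).
\end{equation}
Since $\pi f_0/\nu=\xi\,[1+O(N^{-2})]$ and $\pi N/\nu=\pi/2+O(N^{-1})$, we have
statement (B):

\medskip\noindent
\emph{In the regime (A), $P(t)=\sin^2\min(\xi t,\pi/2)+O(N^{-1/3})$ uniformly in
$t\ge0$.}

\medskip\noindent
For large $N$ the atom is inverted in the time of a resonant $\pi$ pulse and
stays inverted, although the field is never switched off. We do not claim that
the exponent $1/3$ is sharp.

\section{Upper bound for an arbitrary chain}

Let $f$ now be the final potential of any chain of at most $N$ steps, with any
real $f_0$. Suppose that for some $\xi>0$ a solution $\vr(t)$ of (\ref{Bloch})
has $P(0)=0$ and a non-decreasing population, so that $y\le0$. We may assume
$P(\infty)>1/2$, since otherwise it is below the value (\ref{limit}). We may
also assume that all $R_j>0$. Indeed, a step with $R_j=0$ only changes the sign
of the potential, and it can be dropped if the signs of all preceding
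potentials and phases are reversed. From now on $\xi$ is fixed, and $\eta$
denotes the variable coupling in $L(t,\eta)$ and $H_f$.

All derivatives of $\vr$ are bounded and $z$ has a limit, so
$\dot z,\ddot z\to0$. This means that $y\to0$ and $fx-\xi z\to0$. Since
$z(\infty)<0$ and $f$ is bounded, $x$ has a non-zero limit. Consequently
$f\to f_\infty\ne0$, and
\begin{equation}\label{rinf}
\vr(\infty)=-\,\mathrm{sgn}(f_\infty)\,
\frac{(\xi,0,f_\infty)}{\sqrt{\xi^2+f_\infty^2}} .
\end{equation}

Any sequence of times tending to infinity has a subsequence $t_k$ along which
$L(t+t_k,\eta)$ converges, locally uniformly with its derivatives, to a matrix
polynomial $L^\infty(t,\eta)$. The limit satisfies
$i\dot L^\infty=\cA L^\infty$, where $\cA X=H_{f_\infty}X-XH_{f_0}$. The
polynomials $L^\infty(t,\cdot)$ therefore span a non-zero finite-dimensional
space invariant under $\cA$. An eigenvalue of $\cA$ on this space is a constant
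which, for each large real $\eta$, equals one of the numbers
$\pm(\eta^2+f_\infty^2)^{1/2}\pm(\eta^2+f_0^2)^{1/2}$. This is possible only if
the eigenvalue is zero and $f_\infty^2=f_0^2$. So $\cA$ is nilpotent on this
space. As it is Hermitian at each real $\eta$, it vanishes there. Thus every
limit point of $L$ satisfies
\begin{equation}\label{Linf}
H_{f_\infty}L^\infty=L^\infty H_{f_0},\qquad |f_\infty|=|f_0| .
\end{equation}

Next we show that monotonicity forces the steps with $R_j<|f_0|$ to cancel. Let
$R=R_j<|f_0|$ and $\eta=iR$. Then $H_{f_0}$ has real non-zero eigenvalues of
opposite signs. The antilinear map $v\mapsto\s_xv^*$ exchanges its two
eigenspaces, and it commutes with $L^\infty$ by (\ref{sym}). By (\ref{Linf}),
$L^\infty$ sends the two eigenvectors into different eigenspaces of
$H_{f_\infty}$. Being singular, it annihilates one of them, and hence both. It
follows that $L(t,iR)\to0$ as $t\to\infty$.

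At $\eta=iR$ all solutions of the equation with the constant potential $f_0$
are bounded, and they are spanned by those of the form $(a,a^*)^T$. The matrix
$L$ maps such a solution to a solution $(b,b^*)^T$ with
\[
\dot b=-ifb+Rb^*,\qquad b\to0 .
\]
Using this equation and (\ref{Bloch}) one finds
\[
E\equiv\xi z|b|^2+R\,\mathrm{Im}\bigl[(x+iy)b^2\bigr],\qquad
\dot E=2(\xi^2+R^2)\,y\,|b|^2\le0 .
\]
Since $E\to0$, we have $E\ge0$. But
$E\le(\xi z+R\sqrt{x^2+y^2})|b|^2$, and by (\ref{rinf}) the bracket tends to
$\xi(R-|f_0|)(\xi^2+f_0^2)^{-1/2}<0$. So $b=0$ at large times, and therefore
identically. Hence $L(t,iR)\equiv0$, and by (\ref{sym}) the polynomial $L$ is
divisible by $\eta^2+R^2$.

The quotient has bounded quaternion coefficients with bounded derivatives. It
obeys (\ref{inter}) and (\ref{sym}), with two factors removed from the
determinant. No other property of $L$ was used above, so the argument can be
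repeated. We arrive at an intertwiner $L$ of degree $d\le N$ for which all
$R_j\ge|f_0|$.

For real $\eta$ define a unit vector $\vec\rho\,(t,\eta)$ by
\[
\vec\rho\cdot\vec\s=-\,\mathrm{sgn}(f_\infty)\,
\frac{LH_{f_0}L^{-1}}{\sqrt{\eta^2+f_0^2}} .
\]
It solves the Bloch equations with the coupling $\eta$. By (\ref{Linf}) its
limit as $t\to\infty$ is (\ref{rinf}) with $\eta$ in place of $\xi$. The
distance between two solutions is constant, so $\vec\rho\,(t,\xi)=\vr(t)$. At
$\eta=0$ the third component of $\vec\rho$ is independent of time and equals
$-1$. Hence, as $\eta$ runs from $0$ to $\xi$, the curve $\vec\rho\,(0,\eta)$
joins the south pole to the north pole. Its length is at least $\pi$.

On the other hand, a polynomial with quaternion coefficients in a commuting
variable is a product of a constant and linear factors $\eta-q_j$
\cite{Niven}. For $L(0,\eta)$, the determinant in (\ref{inter}) shows that the
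$q_j$ are purely imaginary and, after relabelling, $|q_j|=R_j$. Conjugation by
$\eta-q_j$ is a rotation about a fixed axis, and its angle changes with $\eta$
at the rate $2R_j/(\eta^2+R_j^2)$. The direction of $H_{f_0}$ turns at the rate
$|f_0|/(\eta^2+f_0^2)$. The speed of the curve does not exceed the sum of these
rates. With $\theta=\arctan(\xi/|f_0|)$ we get
\begin{equation}\label{length}
\pi\le\theta+2\sum_{j=1}^d\arctan\frac{\xi}{R_j}\le(2N+1)\theta .
\end{equation}
By (\ref{rinf}), $P(\infty)=\cos^2(\theta/2)$, which is therefore at most
$\cos^2\frac{\pi}{4N+2}$.

Suppose that equality holds. Then $\theta=\pi/\nu$, $d=N$ and all $R_j=|f_0|$.
In the parameter $\theta'=\arctan(\eta/|f_0|)$ the curve has speed at most
$\nu$, and it joins the poles while $\theta'$ runs over $[0,\pi/\nu]$. So it is
a meridian traversed with speed $\nu$. Its components are trigonometric
polynomials in $\theta'$, and hence it runs uniformly along the same great
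circle for all $\theta'$. The leading coefficient of $L$ is $(i\s_x)^N$, so at
$\theta'=\pi/2$ the curve is on the $x$ axis. After the reflection
(\ref{refl}), if necessary, $\vec\rho\,(0,\eta)$ thus coincides with the
initial vector in (\ref{init}) for all $\eta$.

These initial data determine $f$. Indeed,
$(\eta^2+f_0^2)^{\nu/2}\vec\rho$ is a polynomial in $\eta$ with the leading
term $(-\eta^\nu,0,0)$. By the second Bloch equation, the coefficient of
$\eta^{\nu-1}$ in its third component is $-f$. The Bloch equations are
therefore a closed system of ordinary differential equations with polynomial
right-hand sides for the coefficients of this polynomial, and the solution is
unique. This proves statement (C):

\medskip\noindent
\emph{Let $f$ be obtained from a constant $f_0$ by a chain of at most $N$ steps.
If $P(0)=0$ and $P$ is non-decreasing for $t\ge0$, then
$P(\infty)\le\cos^2\frac{\pi}{4N+2}$. Equality holds only for
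$\xi=|f_0|\tan\frac{\pi}{2N+1}$ and $f=\pm F_N$, where $F_N$ is built on the
constant $|f_0|$.}

\section{Conclusion}

For the chains of transformations introduced in \cite{SS,SSG}, the highest
population that can be approached monotonically in $N$ steps is exactly
$\cos^2\frac{\pi}{4N+2}$. The least number of steps which gives a limit of at
least $1-\varepsilon$, for $0<\varepsilon\le1/4$, is therefore
\[
N=\Bigl\lceil\frac{\pi}{4\arcsin\sqrt\varepsilon}-\frac12\Bigr\rceil .
\]
For instance, $0.99$ requires eight steps and $0.999$ requires twenty-five. The
value $3/4$ is the ceiling of the quadratic pseudosupersymmetry, and higher
degrees bring the inversion arbitrarily close to complete in an asymptotically
minimal time.

The price is a large initial detuning,
$|F_N(0)|=(2N+1)f_0\approx(2N+1)^2\xi/\pi$. For an atom it must stay small
compared with the transition frequency. For a biased qubit \cite{Kiyko,SS2},
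equation (\ref{Sch}) holds without the rotating wave approximation. Finally,
the bound (C) concerns chains in which every intermediate potential is real. We
have not considered higher-order intertwiners that factorize only through
complex potentials.

\end{document}
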